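# One pin suffices: a short proof that a weak potential localizes a two-dimensional convex interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deuschel and Velenik proved that an arbitrarily weak pinning potential keeps the mean square height of a two-dimensional convex gradient interface bounded. We give a short proof of this theorem in full generality, including the logarithmic dependence on the pinning strength. The coarse-graining argument of the original proof is replaced by one observation: a pin added closer to a given site than all existing pins can be recognized afterwards. The only non-elementary input is Prékopa's theorem on marginals of log-concave functions. The same method gives the tails of the height and the exponential bound on the probability that a set contains no pin.

## 1. Introduction

### The model and the theorem

Write $|\cdot|$ for the sup norm. Let $\Lambda\subset\mathbb Z^2$ be finite, and extend each $h\in\mathbb R^\Lambda$ by zero outside $\Lambda$. Let $\Psi_k=\Psi_{-k}:\mathbb R\to\mathbb R$, for $k\in\mathbb Z^2\setminus\{0\}$, be even convex functions that vanish identically when $|k|>r$. Assume that, for some $c>0$, the set
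$$S=\{k:\ t\mapsto\Psi_k(t)-ct^2/2\text{ is convex}\}$$
generates $\mathbb Z^2$. These are the hypotheses of Deuschel and Velenik [DV], without their smoothness assumption. For $a,\varepsilon>0$, define
$$H(h)=\sum_{\{x,y\}\cap\Lambda\ne\emptyset}\Psi_{x-y}(h_x-h_y),\qquad 
\mu(dh)=\frac1Z\exp\Big(-H(h)+\varepsilon\sum_{x\in\Lambda}\mathbf 1_{\{|h_x|\le a\}}\Big)\,dh .$$
The pinning strength is
$$\lambda=a(e^\varepsilon-1)\sqrt c .$$
Throughout, $C$ denotes a positive constant that depends only on $r$ and may change from line to line.

**Theorem 1.** *For all $a,\varepsilon>0$, every finite $\Lambda$ and every $o\in\Lambda$,*
$$\mu(h_o^2)\le 3a^2+\frac Cc\log\Big(2+\frac1\lambda\Big).$$

For $\lambda\le\frac12$ the logarithm is at most $2|\log\lambda|$. Theorem 1 therefore contains both assertions of the main theorem of [DV] (Theorem 2.1; we use the numbering of the arXiv version). These are a bound uniform in the volume for every pinning strength, and the bound $4a^2+\frac Cc|\log\lambda|$ for small $\lambda$.

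The constant in the first assertion is written in [DV] as a function of $(\lambda,c,r)$. It must also be allowed to depend on $a$, as their explicit bound does. Indeed, if $a\to\infty$ with $\lambda$ and $\Lambda$ fixed, then $\varepsilon\to0$ and one recovers the unpinned field.

### Previous work

For Gaussian nearest-neighbour interactions, localization is due to Dunlop, Magnen, Rivasseau and Roche [DMRR]. Their bound does not survive the limit to $\delta$-pinning. Bolthausen and Brydges [BB] treated Gaussian $\delta$-pinning by reflection positivity. (For these two papers I rely on the accounts in [DV] and [B].)

The general theorem is due to [DV]. They deduce it from their Proposition 5.1, which says that a large connected set $B$ contains no pinned site with probability at most $e^{-K|B|}$. To prove this, they enlarge $B$ until it meets a pin, cover it by a grid, and count the cells that it fills sufficiently. They then insert one pin per cell in a connected order and tune the mesh. The proof also uses five lemmas based on the FKG inequality, the Brascamp–Lieb inequality, and random walk estimates.

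Ioffe and Velenik [IV] extended Proposition 5.1 to unions of large connected sets. Bolthausen and Velenik [BV, Theorem 2.4(3)] extended it to arbitrary sets, with a rate of order $\lambda/\sqrt{|\log\lambda|}$. They also showed that the order $|\log\lambda|$ in Theorem 1 is optimal for narrow wells and bounded second derivatives. See [B, V] for surveys. The proofs of the non-Gaussian theorem that I know all pass through such an exponential estimate.

### What is new

The contribution is the proof. Theorem 1 needs only the *mean* distance to the nearest pin, and we bound that mean by inserting a *single* pin (Step 3 below). There is no grid, no exponential estimate, no FKG inequality and no random walk.

Steps 1 and 2 are short versions of known ingredients. The expansion over pinned sets and the lower bound on the cost of one pin appear in [DV]. The use of unimodality goes back to [DMRR]. The Gaussian comparison is the argument of Brascamp and Lieb [BL]. We apply it directly to the constrained measure, which makes FKG unnecessary.

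Section 2 is the complete proof of Theorem 1. Section 3 is not needed for it. There we recover the tail estimates of [DV] and the exponential estimate of [DV, IV, BV], and treat $\delta$-pinning.

### The cited result

Prékopa's theorem [P] states that if $f:\mathbb R\times\mathbb R^m\to[0,\infty)$ is log-concave, then so is $t\mapsto\int f(t,u)\,du$. An even log-concave function on $\mathbb R$ is non-increasing in $|t|$. Hence:

**(P)** *If $f$ is even and log-concave on $\mathbb R^\Lambda$ and $X$ is a nonzero linear form, then the integral of $f$ over $\{X=t\}$ is a non-increasing function of $|t|$.*

## 2. Proof of Theorem 1

Replacing $h$ by $\sqrt c\,h$ and $a$ by $\sqrt c\,a$, we may assume $c=1$. Then $H-Q/2$ is even and convex, where $Q$ is the positive definite quadratic form
$$Q(h)=\sum_{\{x,y\}:\,x-y\in S}(h_x-h_y)^2 .$$
In particular $H\ge H(0)+Q/2$, so all integrals below converge.

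### Step 1. The pinned set

Put $w=e^\varepsilon-1$, so that $\lambda=aw$. For $A\subset\Lambda$ let
$$K_A=\{h:\ |h_x|\le a\text{ for all }x\in A\},\qquad Z_A=\int_{K_A}e^{-H}dh,\qquad \mu_A(dh)=Z_A^{-1}\mathbf 1_{K_A}e^{-H}dh .$$
Expanding the product $\prod_x(1+w\mathbf 1_{\{|h_x|\le a\}})$ gives
$$\mu=\sum_{A\subset\Lambda}\nu(A)\,\mu_A,\qquad \nu(A)=w^{|A|}Z_A/Z .$$
Thus $\nu$ is a probability measure on sets of *pins*, and
$$\nu(A\cup\{x\})=w\,\mu_A(|h_x|\le a)\,\nu(A)\qquad(x\in\Lambda\setminus A).\tag{1}$$
Let $D_x=D_x(A)$ be the distance from $x$ to $A\cup(\mathbb Z^2\setminus\Lambda)$.

### Step 2. The field given the pins

Let $G$ be a standard Gaussian variable.

**Lemma.** *There is $\kappa=\kappa(r)\ge1$ such that, with $\sigma(n)=\sqrt{\kappa\log(1+n)}$, the following holds for all $A\subset\Lambda$ and $x\in\Lambda$. Under $\mu_A$, the variable $|h_x|$ is stochastically dominated by $a+\sigma(D_x)|G|$.*

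*Proof.* Choose $y\in A\cup(\mathbb Z^2\setminus\Lambda)$ at distance $n=D_x$ from $x$. Since $|h_y|\le a$, we may assume $n\ge1$. It suffices to dominate $|X|$ by $\sigma(n)|G|$, where $X=h_x-h_y$.

We first recall the classical logarithmic bound on effective resistance. For $\theta\in[-\pi,\pi]^2$ let $\omega(\theta)=\frac12\sum_{k\in S}|e^{ik\cdot\theta}-1|^2$. By Parseval's identity, $Q(h)=(2\pi)^{-2}\int\omega|\hat h|^2$. Each coordinate vector is a sum of at most $C$ elements of $S$, since $S=-S$ generates $\mathbb Z^2$ and there are finitely many possible $S$ for a given $r$. The triangle inequality then gives $\frac2\pi|\theta_j|\le|e^{i\theta_j}-1|\le C\sqrt{\omega(\theta)}$ for $j=1,2$. By Fourier inversion and Cauchy–Schwarz,
$$X^2\le Q(h)\int\frac{|e^{i(x-y)\cdot\theta}-1|^2}{\omega(\theta)}\frac{d\theta}{(2\pi)^2}
\le C\,Q(h)\int\min(n^2,|\theta|^{-2})\,d\theta\le\kappa\log(1+n)\,Q(h)$$
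for a suitable $\kappa=\kappa(r)\geq 1$.

Write $\sigma=\sigma(n)$. The quadratic form $Q-X^2/\sigma^2$ is nonnegative, hence convex. So $\mathbf 1_{K_A}\exp(-H+X^2/(2\sigma^2))$ is even and log-concave. By (P), the density $g$ of the law of $X$ with respect to the law of $\sigma G$ is non-increasing in $|t|$. Oppositely monotone functions of the single variable $|G|$ have nonpositive covariance, and $\mathbb E g(\sigma G)=1$. Therefore
$$\mu_A(|X|\ge t)=\mathbb E\big[g(\sigma G)\mathbf 1_{\{\sigma|G|\ge t\}}\big]\le\mathbb P(\sigma|G|\ge t).\qquad\square$$

By the lemma, $|h_x|\le a+\sigma(D_x)$ with $\mu_A$-probability at least $\mathbb P(|G|\le1)\ge\frac12$. By (P), the Lebesgue density of $h_x$ under $\mu_A$ is non-increasing in $|t|$. Hence $[-a,a]$ carries at least the fraction $a/(a+\sigma(D_x))$ of that probability. With (1), this bounds the cost of one pin:
$$\nu(A\cup\{x\})\ge\frac{\lambda}{2\,(a+\sigma(D_x(A)))}\,\nu(A)\qquad(x\in\Lambda\setminus A).\tag{2}$$

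### Step 3. Insert a nearest pin

Write $D=D_o$. Call a pair $(A,x)$ *admissible* if $|x-o|<D(A)$. For such a pair, $x\in\Lambda\setminus A$, $D\ge1$ and $D_x\le2D$, so $\sigma(D_x)\le\sqrt{2\kappa D}$. Hence (2) gives
$$\nu(A\cup\{x\})\ge\frac{\nu(A)}{\ell\sqrt{D(A)}},\qquad\text{where }\ \ell=1+\frac{2(a+\sqrt{2\kappa})}{\lambda}.\tag{3}$$

**The map $(A,x)\mapsto A\cup\{x\}$ is injective on admissible pairs**, because $x$ is the unique point of $A\cup\{x\}$ closest to $o$.

Each $A$ with $D\ge1$ belongs to $(2D-1)^2\ge D^2$ admissible pairs. Therefore
$$1\ \ge\sum_{(A,x)\text{ admissible}}\nu(A\cup\{x\})\ \ge\ \frac{\mathbb E_\nu [D^{3/2}]}{\ell}\ \ge\ \frac{\mathbb E_\nu [D]}{\ell}.\tag{4}$$
By the lemma, Jensen's inequality and (4),
$$\mu(h_o^2)\le2a^2+2\kappa\,\mathbb E_\nu[\log(1+D)]\le2a^2+2\kappa\log(1+\ell).$$
Finally, $1+\ell\le C(1+a)(2+1/\lambda)$ and $2\kappa\log(1+a)\le2\kappa a\le a^2+\kappa^2$. So
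$$2\kappa\log(1+\ell)\le a^2+C\log(2+1/\lambda),\tag{5}$$
and Theorem 1 follows. $\blacksquare$

## 3. Further consequences

We keep the normalization $c=1$. For general $c$, apply the statements to $\sqrt c\,h$ and $\sqrt c\,a$.

### 3.1 Tails

The next result corresponds to [DV, Theorem 2.2].

**Theorem 2.** *(a) If $T\ge2\max(a,\ell)$, then*
$$\mu(h_o\ge T)\le\exp\Big(-\frac{T^2}{24\kappa\log T}\Big).$$
*(b) Suppose also that $Mt^2/2-\Psi_k(t)$ is convex for every $k$. There is $C'=C'(\lambda,M,r)$ such that, if $T>1$ and $\operatorname{dist}(o,\mathbb Z^2\setminus\Lambda)\ge\sqrt T$, then*
$$\mu(h_o\ge T)\ge\exp\Big(-\frac{C'\,T^2}{\log T}\Big).$$

A condition on the distance to the boundary is not stated in [DV], but one is necessary in (b). In a fixed volume $D$ is bounded, so the tail is sub-Gaussian by the lemma.

*Proof of (a).* For an integer $n\ge\ell^2$, restrict the injection to pairs with $D(A)=n+1$ and $|x-o|=n$. There are $8n$ choices of $x$, and every image has $D=n$. By (3),
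$$\nu(D=n)\ge\frac{8n}{\ell\sqrt{n+1}}\,\nu(D=n+1)\ge4\,\nu(D=n+1).$$
Summing gives $\nu(D\ge n+1)\le\frac14\nu(D\ge n)$ for all such $n$. Since $T\ge2\ell\ge2$, it follows that $\nu(D>T^2)\le4^{\ell^2+1-T^2}\le2^{-T^2}$.

On $\{D\le T^2\}$ we use the lemma, together with $T-a\ge T/2$ and $\mathbb P(|G|\ge u)\le e^{-u^2/2}$. This yields
$$2\mu(h_o\ge T)=\mu(|h_o|\ge T)\le2^{-T^2}+\exp\Big(-\frac{T^2}{8\kappa\log(1+T^2)}\Big).$$
As $T\ge2$, both terms are at most $\exp(-T^2/(24\kappa\log T))$. $\square$

*Proof of (b).* We use the standard Mermin–Wagner shift. Let $\phi$ be supported in $\Lambda\setminus A$ with $\phi_x=1$, and put
$$b=M\sum_{\{y,z\}:\,|y-z|\le r}(\phi_y-\phi_z)^2.$$
Write $h=u+t\phi$ with $u_x=0$. The constraint $h\in K_A$ involves only $u$. So the density of $h_x$ under $\mu_A$, with respect to the law of $G/\sqrt b$, is proportional to
$$\int_{K_A\cap\{u_x=0\}}\exp\big(bt^2/2-H(u+t\phi)\big)\,du .$$
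The exponent is convex in $t$, so this even function of $t$ is convex, hence non-decreasing in $|t|$. The covariance argument of the lemma now shows that *$|h_x|$ stochastically dominates $|G|/\sqrt b$*. We apply this twice.

First take $\phi=\mathbf 1_{\{x\}}$, for which $\sqrt b\le\beta:=(2r+1)\sqrt M$. Then $\mu_A(|h_x|\le a)\le a\beta$, and (1) gives $\nu(A\cup\{x\})\le\lambda\beta\,\nu(A)$, as in [BV, Theorem 2.4(1)]. Hence, for every $B\subset\Lambda$,
$$1=\sum_{A\cap B=\emptyset}\ \sum_{E\subset B}\nu(A\cup E)\le(1+\lambda\beta)^{|B|}\,\nu(A\cap B=\emptyset).$$

Next let $R=\sqrt T$ and $B=\{y:|y-o|<R\}$. Then $B\subset\Lambda$ and $|B|\le9T$. When $A\cap B=\emptyset$, take $x=o$ and
$$\phi_y=\Big(1-\frac{\log(1+|y-o|)}{\log(1+R)}\Big)_+,\qquad\text{for which}\quad 
b\le\frac{CM}{\log^2(1+R)}\sum_{y\in B}\frac1{(1+|y-o|)^2}\le\frac{CM}{\log T}.$$
Since $\mathbb P(G\ge u)\ge e^{-u^2-2}$ for $u\ge0$, we obtain
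$$\mu(h_o\ge T)\ge(1+\lambda\beta)^{-9T}\exp\big(-2-CMT^2/\log T\big).$$
The claim follows because $1\le T\le T^2/\log T$. $\square$

### 3.2 Sets without pins

The exponential estimate on which the earlier proofs rest is itself a quick consequence of (4). We obtain it for arbitrary sets and with the rate of [BV, Theorem 2.4(3)].

**Theorem 3.** *For every $B\subset\Lambda$,*
$$\nu(A\cap B=\emptyset)\le2^{-p|B|},\qquad p=\min\Big\{\frac12,\ \frac{\lambda}{C\big(a+\sqrt{\log(2+1/\lambda)}\big)}\Big\}.$$

*Proof.* For $t\in[\frac12,1]$ set $F(t)=\mathbb E_\nu[t^{|A\cap B|}]$ and $\nu_t(A)=t^{|A\cap B|}\nu(A)/F(t)$. The probability measure $\nu_t$ satisfies (2) with $\lambda/2$ in place of $\lambda$. The derivation of (4) used only (2), so $\mathbb E_{\nu_t}[D_x]\le2\ell$ for every $x\in\Lambda$.

Suppose that $\nu_t(x\in A)\le\frac12$. By Markov's inequality, the event $\{x\notin A,\ D_x\le8\ell\}$ then has $\nu_t$-probability at least $\frac14$. Inserting $x$ on this event gives
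$$\nu_t(x\in A)\ge\frac{\lambda}{16\,(a+\sigma(8\ell))}.$$
By (5), $\sigma(8\ell)^2\le a^2+C\log(2+1/\lambda)$. So $\nu_t(x\in A)\ge p$ in all cases, and
$$t\,(\log F)'(t)=\sum_{x\in B}\nu_t(x\in A)\ge p|B| .$$
Integrating and using $F(1)=1$ gives $\nu(A\cap B=\emptyset)\le F(\tfrac12)\le2^{-p|B|}$. $\square$

### 3.3 $\delta$-pinning

Fix $\Lambda$ and $J\in\mathbb R$, and let $a\downarrow0$ with $2a(e^\varepsilon-1)=e^J$. The function $H$ is continuous and $H\ge H(0)+Q/2$. By dominated convergence in each term of the expansion in Step 1, $\mu$ converges weakly to the $\delta$-pinning measure
$$\mu^J(dh)\propto e^{-H(h)}\prod_{x\in\Lambda}\big(dh_x+e^J\delta_0(dh_x)\big).$$
The second moments and the weights $\nu(A)$ converge as well. Under $\mu^J$, the law of $h_o$ has no atom away from $0$, so the tail probabilities also converge.

Hence Theorems 1–3 hold for $\mu^J$, with $a=0$ and $\lambda=\frac12e^J\sqrt c$. This gives [DV, Corollaries 2.1 and 2.2], with the same proviso on the distance to the boundary in the lower tail bound.
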